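\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\uL}{u_{\rm L}}
\newcommand{\QL}{Q^0_{\rm L}}
\newcommand{\LL}{\Lambda_{\rm L}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\Bi}[1]{\dot B^{#1}_{\infty,\infty}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A sharp non linear bound on the life span of (NS)]{A sharp non linear bound on the life span of solutions of the three dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
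Chemin and Gallagher bounded from below the life span of regular solutions of the Navier-Stokes system. Their bound involves two non linear functions of the data, one directional derivative, and the exponential of a squared Besov norm. We remove one of the two non linear functions and make the exponent linear in the data. We also allow the derivative to be measured in any space $\Bi{-2+2\g}$ with $0\le\g<1$, the case $\g=0$ giving global existence. The new bound is stable under small external forces. In that setting its dependence on the remaining non linear function is optimal for every $\g$, including a logarithm at the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the time of existence of regular solutions of
$$
(NS)\qquad \partial_tu-\D u+\PP\dive(u\otimes u)=\PP f,\qquad u_{|t=0}=u_0
$$
in $\R^3$, where $\PP$ is the Leray projector. A \emph{regular datum} is a divergence free field in $H^\infty=\bigcap_sH^s$, and a \emph{regular force} is an element of $C_c^\infty([0,\infty[\,;H^\infty)$. They generate a unique regular solution on a maximal interval $[0,T^\star(u_0,f)[$, and this solution is unbounded if $T^\star(u_0,f)$ is finite. The case of main interest is $f=0$, where we write $T^\star(u_0)$. We set $\uL(t)=e^{t\D}u_0$ and, for $\sigma>0$,
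$$
\|a\|_{\dot B^{-\sigma}_{\infty,q}}=\bigl\|\,t^{\frac\sigma2}\|e^{t\D}a\|_{L^\infty}\bigr\|_{L^q(\R^+;\frac{dt}t)}.
$$

Lower bounds for $T^\star(u_0)$ in terms of a norm of $u_0$ go back to Leray \cite{leray}, and $T^\star(u_0)$ is infinite if $u_0$ is small in $BMO^{-1}$ \cite{KT}. Chemin and Gallagher found a bound which takes into account the size of the non linear term on the heat flow. With
$$
\QL=\int_0^\infty t^{\frac12}\|\PP(\uL\cdot\nabla\uL)\|_{L^2}^2\,dt,\qquad
Q^1_{\rm L}=\int_0^\infty t^{\frac32}\|\partial_3^2\PP(\uL\cdot\nabla\uL)\|_{L^2}^2\,dt,
$$
the main theorem of \cite{CG19} states that
\begin{equation}\label{CG}
T^\star(u_0)>C(\QL)^{-2}\Bigl(\|\partial_3u_0\|^2_{\Bi{-3/2}}\QL+\sqrt{\QL Q^1_{\rm L}}\Bigr)^{-2}\exp\bigl(-4\|u_0\|^2_{\dot B^{-1}_{\infty,2}}\bigr).
\end{equation}
Two families of global results are close to this one. In \cite{CG09} the same authors prove global existence when a Koch--Tataru norm of $\PP(\uL\cdot\nabla\uL)$ is small compared with $\exp(-C\|u_0\|^4_{\dot B^{-1}_{\infty,2}})$; see \cite{LYY} for a variant. Liu and Zhang \cite{LZ} prove it when an anisotropic Sobolev norm of $\partial_3u_0$ is small, the threshold depending on several $L^2$-based norms of $u_0$.

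To state our result, let us define
$$
\LL=\int_0^\infty\bigl(t^{\frac12}\|\uL(t)\|_{L^\infty}-c_0\bigr)_+\frac{dt}t\qquad\text{and}\qquad
\ell_\g(Q)=\min\Bigl\{\frac1\g,\ \log(e+Q)\Bigr\},
$$
where $c_0>0$ is an absolute constant fixed in Section~\ref{linear}, and $1/0=\infty$. Like $\QL$, the quantity $\LL$ is invariant under the scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$. It vanishes if $\|u_0\|_{\Bi{-1}}\le c_0$, and
\begin{equation}\label{Lambdaq}
\LL\le c_0^{1-q}\|u_0\|^q_{\dot B^{-1}_{\infty,q}}\qquad\text{for every }q\in[1,\infty[\,.
\end{equation}

\begin{theo}\label{main}
There are positive absolute constants $c$ and $C$ with the following property. For any regular datum $u_0$, any $\g\in[0,1[$ and any $T>0$, the condition
\begin{equation}\label{cond}
T^\g\,\ell_\g(\QL)^2\,\QL\,\|\partial_3u_0\|_{\Bi{-2+2\g}}\le c\,e^{-C\LL}
\end{equation}
implies $T^\star(u_0)>T$. In particular
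\begin{equation}\label{explicit}
T^\star(u_0)\ge\biggl(\frac{c\,\g^2e^{-C\LL}}{\QL\,\|\partial_3u_0\|_{\Bi{-2+2\g}}}\biggr)^{\frac1\g}\qquad\text{for }0<\g<1,
\end{equation}
and the solution is global if $\ \QL\log^2(e+\QL)\,\|\partial_3u_0\|_{\Bi{-2}}\le c\,e^{-C\LL}$.
\end{theo}

This improves \eqref{CG} in three ways.
\begin{itemize}
\item The quantity $Q^1_{\rm L}$ has disappeared. Indeed, by \eqref{Lambdaq} with $q=2$, the case $\g=1/4$ of \eqref{explicit} implies \eqref{CG} with $Q^1_{\rm L}$ replaced by $0$. This is up to the numerical constant in the exponential, which we do not track.
\item The whole range of $\g$ is covered, down to the weakest scale invariant norm of $\partial_3u_0$.
\item The exponent is at most linear in $\|u_0\|_{\dot B^{-1}_{\infty,1}}$, and there is no exponential factor for data which are small in $\Bi{-1}$.
\end{itemize}
Theorem~\ref{main} is proved in Section~\ref{proofmain}.

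\medskip

Let us now turn to optimality. An upper bound for the life span requires singular solutions, so we allow a small force. Let $\cM=\cM^{12}$ be the Morrey space defined in the Appendix; it contains $L^{18}(\R^3)$. We set
$$
\|z\|_{X_T}=\sup_{0<t<T}t^{\frac5{12}}\|z(t)\|_{\cM},\qquad z_f(t)=\int_0^te^{(t-s)\D}\PP f(s)\,ds,\qquad\|f\|_{\cF}=\|z_f\|_{X_\infty}.
$$
The quantity $\|f\|_\cF$ is scale invariant. It is bounded for instance by $C\sup_t t^{3/4}\|f(t)\|_{L^2}$.

\begin{theo}\label{optimal}
{\rm(i)} Theorem~{\rm\ref{main}} holds for $T^\star(u_0,f)$ whenever $\|f\|_\cF\le c\,e^{-C\LL}$.

{\rm(ii)} For every $\eta>0$ there is a constant $C_\eta$ such that, for all $\g\in[0,1[$ and all $Q\ge C_\eta$, one can find a regular datum $u_0$ and a regular force $f$ with
$$
\|u_0\|_{\Bi{-1}}+\|f\|_\cF\le\eta,\qquad\QL\le Q,\qquad\ell_\g(Q)^2\,Q\,\|\partial_3u_0\|_{\Bi{-2+2\g}}\le C_\eta,
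$$
and $T^\star(u_0,f)\le1$.
\end{theo}

In other words, fix $\eta\le\min\{c,c_0\}$ and $\g>0$. Let $\underline T_\g(Q)$ be the infimum of $T^\star(u_0,f)$ under the constraints $\|u_0\|_{\Bi{-1}}+\|f\|_\cF\le\eta$, $\QL\le Q$ and $\|\partial_3u_0\|_{\Bi{-2+2\g}}\le1$. By scaling, Theorem~\ref{optimal} gives
$$
c\le\ell_\g(Q)^2\,Q\,\underline T_\g(Q)^\g\le C_\eta\qquad\text{for all }Q\ge C_\eta .
$$
For $\g=0$, it shows that the factor $\log^2$ in the global criterion cannot be replaced by a function of slower growth.

Part (ii) is proved in Section~\ref{proofoptimal}. It relies on the blow-up theorem with smooth force of \cite{OAI,LR}, which is used nowhere else. Let us point out what it does not say. The force is needed in the construction, so for $f=0$ we only show that \eqref{cond} cannot be improved by an argument which tolerates forces small in $\cF$. Moreover, we do not know whether the factor $e^{-C\LL}$ is optimal.

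\medskip

Finally we return to the data on which \eqref{CG} is tested in \cite{CG19}. Given $\alpha\in\,]0,1[$ and $\phi\in C_c^\infty(\R^3)$, they are
\begin{equation}\label{data}
u_{0,\e}=\frac A\e\bigl(0,-\e^\alpha(\partial_3\phi)_\e,(\partial_2\phi)_\e\bigr),\qquad g_\e(x)=\cos\Bigl(\frac{x_1}\e\Bigr)g\Bigl(x_1,\frac{x_2}{\e^\alpha},x_3\Bigr).
\end{equation}
For $A$ of order $|\log\e|^{1/2}$, it is shown there that the life span is almost of order $\e^{-2}$ at least, and global existence is left open. A criterion whose exponent is quadratic in $A$ cannot go beyond this amplitude. Ours does.

\begin{theo}\label{example}
There is $\kappa_0>0$, depending on $\alpha$ and $\phi$, such that $T^\star(u_{0,\e})=\infty$ whenever $\e$ is small enough and $1\le A\le\kappa_0|\log\e|$.
\end{theo}

This is proved in Section~\ref{proofexample}. Throughout, $a\lesssim b$ means $a\le Cb$, and $x_{\rm h}=(x_1,x_2)$.

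\section{Proof of Theorem~\ref{main}}\label{proofmain}

We include the force, and so prove Theorem~\ref{optimal}(i) at the same time. As in \cite{CG09,CG19} we study the fluctuation $w=u-\uL$. Setting
$$
B(a,b)(t)=-\frac12\int_0^te^{(t-s)\D}\PP\dive(a\otimes b+b\otimes a)(s)\,ds,
$$
we have
\begin{equation}\label{eqw}
w-2B(\uL,w)=z_f+B(\uL,\uL)+B(w,w).
\end{equation}
The proof in \cite{CG19} rests on energy estimates for $w$ and $\partial_3w$. We shall not differentiate the equation. Instead we show that the source term is small in the Kato--Morrey norm $X_T$ (for such norms see \cite{kato}).

\begin{prop}\label{propsource}
For $\g\in[0,1[$, $\kappa\in\,]0,1/2]$ and $T>0$, with $\mu=\min\{1/\g,\log(1/\kappa)\}$,
$$
\|B(\uL,\uL)\|_{X_T}\lesssim\kappa^{\frac14}(\QL)^{\frac12}+\Bigl(T^\g\mu^2\QL\|u_0\|_{\Bi{-1}}\|\partial_3u_0\|_{\Bi{-2+2\g}}\Bigr)^{\frac13}.
$$
\end{prop}

The second step is to invert the left-hand side of \eqref{eqw}.

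\begin{prop}\label{proplinear}
If $c_0$ is small enough, there is an absolute constant $C_0\geq1$ such that any divergence free $w\in C([0,T];H^\infty)$ satisfies
$$
\|w\|_{X_T}\le C_0e^{C_0\LL}\|w-2B(\uL,w)\|_{X_T}.
$$
Moreover $\|u_0\|_{\Bi{-1}}\lesssim1+\LL$.
\end{prop}

These propositions are proved in Sections~\ref{source} and~\ref{linear}, and combined in Section~\ref{end}.

\subsection{The source term: proof of Proposition~\ref{propsource}}\label{source}
Any $g\in H^\infty$ satisfies
$$
\sup_{x_3}|g(x_{\rm h},x_3)|^3\le3\|\partial_3g\|_{L^\infty}\int_\R|g(x_{\rm h},y)|^2dy .
$$
Integrating in $x_{\rm h}$ and using \eqref{embed}, we get
\begin{equation}\label{key}
\|g\|_{\cM^3}^3\lesssim\|g\|_{L^2}^2\|\partial_3g\|_{L^\infty}.
\end{equation}
Let $F=\PP\dive(\uL\otimes\uL)$ and $D=\|u_0\|_{\Bi{-1}}\|\partial_3u_0\|_{\Bi{-2+2\g}}$. By \eqref{heat},
$$
\|\partial_3e^{\tau\D}F(s)\|_{L^\infty}\lesssim\tau^{-\frac12}\|\uL(s)\|_{L^\infty}\|\partial_3\uL(s)\|_{L^\infty}\le\tau^{-\frac12}D\,s^{-\frac32+\g}.
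$$
We apply \eqref{key} to $e^{\frac{t-s}2\D}F(s)$, and then \eqref{heat} from $\cM^3$ to $\cM$. This gives
$$
\|e^{(t-s)\D}F(s)\|_\cM\lesssim D^{\frac13}\bigl(s^{\frac12}\|F(s)\|_{L^2}^2\bigr)^{\frac13}\bigl((t-s)^{-\frac58}s^{-1+\frac\g2}\bigr)^{\frac23}.
$$
Since $\int_{\kappa t}^t(t-s)^{-5/8}s^{-1+\g/2}ds\lesssim\mu\,t^{-5/8+\g/2}$, H\"older's inequality yields
$$
t^{\frac5{12}}\int_{\kappa t}^t\|e^{(t-s)\D}F(s)\|_\cM\,ds\lesssim\bigl(t^\g\mu^2\QL D\bigr)^{\frac13}.
$$
For $s\le\kappa t$ we use that $e^{\tau\D}$ maps $L^2$ into $L^{18}\subset\cM$ with norm $O(\tau^{-2/3})$. By the Cauchy--Schwarz inequality,
$$
t^{\frac5{12}}\int_0^{\kappa t}\|e^{(t-s)\D}F(s)\|_\cM\,ds\lesssim t^{-\frac14}\int_0^{\kappa t}\|F(s)\|_{L^2}\,ds\lesssim\kappa^{\frac14}(\QL)^{\frac12}.
$$
The proposition follows.\qed

\subsection{The linearized equation: proof of Proposition~\ref{proplinear}}\label{linear}
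Let $\cS(t,s)$ be the solution operator, acting on regular data, of
\begin{equation}\label{lin}
\partial_ty-\D y+\PP\dive(\uL\otimes y+y\otimes\uL)=0.
\end{equation}

\begin{lemme}\label{lemS}
Let $0\le s<t$ and $V=\int_s^t\|\nabla\uL\|_{L^\infty}dt'$. For any matrix field $G\in H^\infty$,
$$
\|\cS(t,s)\PP\dive G\|_\cM\lesssim\bigl((t-s)^{-\frac12}+\|\uL(s)\|_{L^\infty}\bigr)e^{CV}\|G\|_\cM .
$$
\end{lemme}

\begin{proof}
Consider first a solution of $\partial_t\theta+\uL\cdot\nabla\theta-\D\theta=0$. The Feynman--Kac formula gives $\theta(t)=\mathbb E\,[\theta(s)\circ\Phi_{t-s}]$, where
$$
d\Phi_\tau=-\uL(t-\tau,\Phi_\tau)\,d\tau+\sqrt2\,d\mathsf B_\tau,\qquad\Phi_0={\rm Id},
$$
and $\mathsf B$ is a Brownian motion. For each Brownian path, $\Phi_\tau-\sqrt2\,\mathsf B_\tau$ is the flow of a time dependent translate of $-\uL$. So $\Phi_{t-s}$ preserves Lebesgue measure and maps a ball of radius $r$ into a ball of radius $e^Vr$. It follows that $\|\theta(t)\|_\cM\le e^V\|\theta(s)\|_\cM$.

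As $y$ and $\uL$ are divergence free, $\dive(\uL\cdot\nabla y)=\dive(y\cdot\nabla\uL)$, and \eqref{lin} reads
$$
\partial_ty+\uL\cdot\nabla y-\D y=({\rm Id}-2\PP)(y\cdot\nabla\uL).
$$
Since $\PP$ is bounded on $\cM$, Duhamel's formula and Gronwall's lemma give
\begin{equation}\label{SM}
\|y(t)\|_\cM\le e^{CV}\|y(s)\|_\cM .
\end{equation}
Now let $y(t)=\cS(t,s)\PP\dive G$. The function $\|\uL(\cdot)\|_{L^\infty}$ is nonincreasing, so by \eqref{heat}
$$
\|y(t)\|_\cM\lesssim(t-s)^{-\frac12}\|G\|_\cM+\|\uL(s)\|_{L^\infty}\int_s^t(t-t')^{-\frac12}\|y(t')\|_\cM\,dt'.
$$
Hence $(t-s)^{1/2}\|y(t)\|_\cM\lesssim\|G\|_\cM$ for $t-s\le\tau$, where $\tau$ is a small absolute multiple of $\|\uL(s)\|_{L^\infty}^{-2}$. For larger $t$ we apply \eqref{SM} starting from time $s+\tau$.
\end{proof}

For $k\in\mathbb Z$, set $a_k=2^{\frac{k-1}2}\|\uL(2^{k-1})\|_{L^\infty}$. By the properties of the heat flow,
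\begin{equation}\label{ak}
t^{\frac12}\|\uL(t)\|_{L^\infty}+t\|\nabla\uL(t)\|_{L^\infty}\lesssim a_k\qquad\text{for }t\in[2^k,2^{k+1}].
\end{equation}
Let $b_k=a_k$ if $a_k>4c_0$, and $b_k=0$ otherwise. On $[2^{k-2},2^{k-1}]$ we have $t^{1/2}\|\uL(t)\|_{L^\infty}\ge a_k/\sqrt2$, so the integrand defining $\LL$ is at least $b_k/(4t)$ there. Thus
\begin{equation}\label{bk}
\sum_kb_k\lesssim\LL .
\end{equation}
With \eqref{ak}, this proves the second assertion of the proposition.

Let $h=w-2B(\uL,w)$. For $2^k<T$, set $I_k=[2^k,2^{k+1}]\cap[0,T]$ and
$$
m_k=\sup_{t\in I_k}t^{\frac5{12}}\|w(t)\|_\cM,\qquad\xi_k=\|h\|_{X_T}+\sum_{j<k}2^{-\frac{k-j}{12}}a_jm_j .
$$
On $I_k$ we split $2B(\uL,w)=y^-+y^+$, according to whether $s<2^k$ or $s>2^k$ in the integral defining $B$. For $t\in I_k$ and $j<k$ we have $\int_{I_j}(t-s)^{-1/2}ds\lesssim2^{j-k/2}$. So by \eqref{heat} and \eqref{ak}, the field $g=h+y^-$ satisfies
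$$
\sup_{t\in I_k}t^{\frac5{12}}\|g(t)\|_\cM\lesssim\xi_k .
$$
Since $w=g+y^+$ and $y^+(2^k)=0$, we have
$$
y^+(t)=-\int_{2^k}^t\cS(t,s)\PP\dive(\uL\otimes g+g\otimes\uL)(s)\,ds.
$$
Lemma~\ref{lemS} and \eqref{ak} give $\|y^+(t)\|_\cM\lesssim a_k(1+a_k)e^{Ca_k}\sup_{I_k}\|g\|_\cM$. Therefore
\begin{equation}\label{mk}
m_k\le C_1e^{C_1a_k}\xi_k
\end{equation}
with an absolute constant $C_1$ which does not depend on $c_0$. As $1+xe^x\le e^{2x}$ for $x\ge0$, we infer that
$$
\xi_{k+1}\le\|h\|_{X_T}+2^{-\frac1{12}}(\xi_k+a_km_k)\le\|h\|_{X_T}+2^{-\frac1{12}}e^{2C_1a_k}\xi_k .
$$
We now fix $c_0$ by the condition $e^{8C_1c_0}=2^{1/24}$. Then
$$
\xi_{k+1}\le\|h\|_{X_T}+2^{-\frac1{24}}e^{2C_1b_k}\xi_k .
$$
The sequence $(\xi_k)$ is bounded. Iterating from $k=-\infty$ gives $\xi_k\lesssim\|h\|_{X_T}\exp(2C_1\sum_jb_j)$. We conclude by \eqref{bk} and \eqref{mk}.\qed

\subsection{End of the proof of Theorem~\ref{main}}\label{end}
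Using \eqref{heat} from $\cM^6$ to $\cM$,
$$
\|B(w,w)(t)\|_\cM\lesssim\|w\|_{X_t}^2\int_0^t(t-s)^{-\frac7{12}}s^{-\frac56}ds\lesssim t^{-\frac5{12}}\|w\|_{X_t}^2.
$$
Let $\Gamma=C_0e^{C_0\LL}$ and $\rho=c_1\Gamma^{-2}$, where $c_1$ is a small absolute constant. We apply Proposition~\ref{propsource} with $\kappa=c_2\rho^4(e+\QL)^{-2}$, where $c_2$ is absolute and so small that the first term is at most $\rho/3$. Then $\mu\lesssim(1+\LL)\ell_\g(\QL)$, and we know that $\|u_0\|_{\Bi{-1}}\lesssim1+\LL$. So if $c$ is small enough and $C$ large enough, \eqref{cond} and the assumption on $f$ imply
$$
\|z_f+B(\uL,\uL)\|_{X_T}\le\rho .
$$
Suppose that $T^\star=T^\star(u_0,f)\le T$. By \eqref{eqw} and Proposition~\ref{proplinear},
$$
\|w\|_{X_t}\le\Gamma\bigl(\rho+C_2\|w\|_{X_t}^2\bigr)\qquad\text{for }t<T^\star ,
$$
with $C_2$ absolute. The left-hand side is continuous in $t$ and tends to $0$ as $t\to0$. If $4C_2c_1<1$, it therefore stays below $2\Gamma\rho$. Hence $u$ is bounded in $\cM$ on $[0,T^\star[$. Using \eqref{heat} from $\cM^6$ to $L^\infty$,
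$$
\|u(t)\|_{L^\infty}\lesssim\|\uL(t)+z_f(t)\|_{L^\infty}+\int_0^t(t-s)^{-\frac23}\|u(s)\|_\cM^2\,ds .
$$
So $u$ is bounded on $[0,T^\star[\,\times\R^3$, which is a contradiction. Theorems~\ref{main} and~\ref{optimal}(i) are proved.\qed

\section{Optimality of the bound: proof of Theorem~\ref{optimal}(ii)}\label{proofoptimal}

We use the following result of \cite{OAI}, in the form given in \cite[Corollary~1.3]{LR}.

\begin{theo}[\cite{OAI,LR}]\label{blowup}
There are a force $f_\star\in C_c^\infty(]0,\infty[\,\times\R^3)$ and a smooth solution $v$ of the Navier-Stokes system with this force on $[0,1[\,\times\R^3$, whose velocity and pressure are supported in a fixed compact set, such that $\|v(t)\|_{L^\infty}\to\infty$ as $t\to1$.
\end{theo}

As in \cite{LR}, we restart $v$ close to the singular time in order to make the force small. We then add two initial layers. In the first one, a large two dimensional flow interacts with a small seed and produces the datum of the restarted solution. In the second one, this two dimensional flow is itself produced by many small oscillations which vary slowly in $x_3$. Accumulating interactions of lacunary frequencies is an idea of Bourgain and Pavlovi\'c \cite{BP}. Prescribing a low frequency field through the stress of modulated oscillations is the mechanism of \cite{CP,Pal}. What has to be done here is to control $\QL$ and $\partial_3u_0$ exactly.

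\subsection{Notation}
Let us define
$$
\|g\|_{-1}=\sup_{\tau>0}\tau^{\frac12}\|e^{\tau\D}\PP g\|_\cM,\quad
\|a\|_\cB=\|e^{t\D}a\|_{X_\infty},\quad
|g|_k=\max_{|\nu|\le k}\bigl\|(1+|x_{\rm h}|^2)\partial^\nu g\bigr\|_{L^\infty}.
$$
By \eqref{embed}, $\|g\|_{\cM^q}\lesssim|g|_0$ for $q>1$. By \eqref{heat}, $\|g\|_{-1}\lesssim\|g\|_{\cM^{12/7}}\lesssim|g|_0$ and $\|\PP a\|_\cB\lesssim\|a\|_{\cM^2}$. We thus have
\begin{equation}\label{rules}
\begin{gathered}
\|f\|_\cF\lesssim\sup_{t>0}t^{\frac{11}{12}}\|f(t)\|_{-1},\qquad\|\dive G\|_{-1}\lesssim\|G\|_\cM,\\
\|g\cos(\omega x_1)\|_{-1}\lesssim\omega^{-1}|g|_1,\qquad\|\PP a\|_\cB\lesssim\min\{\|a\|_{L^3},|a|_0\}.
\end{gathered}
\end{equation}
The third inequality comes from $\omega g\cos(\omega x_1)=\partial_1(g\sin(\omega x_1))-\partial_1g\sin(\omega x_1)$.

Let $\zeta$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty[$. For $\delta\in\,]0,1[$, set
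$$
\bar v(t)=v(t+1-\delta),\qquad\bar f(t)=\zeta\Bigl(\frac t{4\delta}\Bigr)\PP f_\star(t+1-\delta).
$$
Fix $\eta\in\,]0,1[$. By \eqref{rules} we can fix $\delta$ so that $\|\bar f\|_\cF\le\eta$. We call \emph{path} any divergence free $u\in C^\infty([0,\delta[\,;H^\infty)$ which is equal to $\bar v$ on $[\delta/2,\delta[$. To a path we associate the regular force
$$
f[u]=\partial_tu-\D u+\PP\dive(u\otimes u)\ \text{ for }t<\delta,\qquad f[u]=\bar f\ \text{ for }t\ge\delta .
$$
Then $f[\bar v]=\bar f$, and by uniqueness $T^\star(u(0),f[u])=\delta$ for every path $u$.

\subsection{Two ways of changing the initial data}

\begin{lemme}\label{lemsmall}
Given a path $u$ and a regular datum $a$, there is a path $\tilde u$ such that $\tilde u(0)=u(0)-a$ and $\|f[\tilde u]-f[u]\|_\cF\le2\|a\|_\cB$.
\end{lemme}

\begin{proof}
Assume $a\neq0$ and take $\tilde u=u-\zeta(t/\tau)a$ with $\tau\le\delta$. If $f=(\partial_t-\D)(\zeta(t/\tau)a)$, then $z_f=\zeta(t/\tau)a-e^{t\D}a$, so $\|f\|_\cF\le\|a\|_\cB+O(\tau^{5/12})$. The quadratic terms in $f[\tilde u]-f[u]$ are of the form $\PP\dive G$, with $G$ bounded in $\cM$ and supported in $t\le\tau$. By \eqref{rules} they contribute $O(\tau^{11/12})$. It remains to take $\tau$ small.
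\end{proof}

For a Schwartz vector field $\theta$ with $\theta^1=0$, we define the divergence free field
$$
W(\theta,N)=\partial_1\bigl(\theta\sin(Nx_1)\bigr)-\dive\bigl(\theta\sin(Nx_1)\bigr)e_1 .
$$
Given $N\ge1$ and $n\ge1$, set $N_j=2^{j-1}N$ and $S_k(t)=\sum_{j=1}^nN_j^ke^{-N_j^2t/4}$. Uniformly in $n$ and $N$,
\begin{equation}\label{Sk}
S_0\lesssim\min\{n,(N^2t)^{-\frac14}\},\qquad S_k\lesssim\min\{t^{-\frac k2},N_n^k\}\,e^{-N^2t/8}\quad\text{for }k>0 .
\end{equation}

\begin{lemme}\label{lemlayer}
Let $u$ be a path with $\|u(t)\|_{\cM^{24}}\le M$ on $[0,\delta/2]$. Let $\theta_1,\dots,\theta_n$ be Schwartz fields with $\theta_j^1=0$ and $|\theta_j|_2\le K$, where $K\ge1$. Then there is a path $\tilde u$ such that
$$
\tilde u(0)=u(0)+\sum_{j=1}^n\Bigl(W(\theta_j,N_j)+\frac14\PP\dive(\theta_j\otimes\theta_j)\Bigr),
$$
$$
\|f[\tilde u]-f[u]\|_\cF\le C_\delta(K^4+MK^2)N^{-\frac56},\qquad\sup_{t\le\delta/2}\|\tilde u(t)\|_{\cM^{24}}\le M+CK^2N_n .
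$$
The constants do not depend on $n$.
\end{lemme}

\begin{proof}
Let $E_j=e^{-N_j^2t}$ and $\cZ=Z+Y$, with
$$
Z=\sum_jE_jW(\theta_j,N_j),\qquad Y=\frac14\sum_jE_j^2\,\PP\dive(\theta_j\otimes\theta_j).
$$
We take $\tilde u=u+\zeta_\delta\cZ$, where $\zeta_\delta(t)=\zeta(t/\delta)$. The leading part of $\cZ$ is $Z^\sharp=\sum_jN_jE_j\theta_j\cos(N_jx_1)$, in the sense that
$$
\|Z^\sharp\|_{\cM^{24}}\lesssim KS_1,\qquad\|\cZ-Z^\sharp\|_{\cM^{24}}\lesssim K^2S_0 .
$$
This gives the last assertion. Up to a gradient, $f[\tilde u]-f[u]$ is equal to
\begin{align*}
&\zeta_\delta\Bigl((\partial_t-\D)Z-\D Y+\bigl[\partial_tY+\dive(Z^\sharp\otimes Z^\sharp)\bigr]+\dive(\cZ\otimes\cZ-Z^\sharp\otimes Z^\sharp)\Bigr)\\
&\qquad+\zeta_\delta\dive(u\otimes\cZ+\cZ\otimes u)+\zeta_\delta'\cZ+(\zeta_\delta^2-\zeta_\delta)\dive(\cZ\otimes\cZ).
\end{align*}
We estimate each term in the norm $\|\cdot\|_{-1}$ by means of \eqref{rules}.

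Since $|(N_j^2+\D)(\theta_j\sin(N_jx_1))|_0\lesssim KN_j$ and $W$ is in divergence form, $(\partial_t-\D)Z$ contributes $O(KS_1)$. The term $\D Y$ contributes $O(K^2S_0)$.

For the bracket we use that $\theta_j^1=0$, so that no derivative falls on the oscillations:
$$
\dive(Z^\sharp\otimes Z^\sharp)=\sum_{i,j}N_iN_jE_iE_j\cos(N_ix_1)\cos(N_jx_1)\dive(\theta_i\otimes\theta_j).
$$
The non oscillating part is $\frac12\sum_jN_j^2E_j^2\dive(\theta_j\otimes\theta_j)$, which cancels $\partial_tY$ up to a gradient. In every other term the frequency is at least $\frac12\max\{N_i,N_j\}$. So the bracket contributes
$$
O\Bigl(K^2\sum_{i,j}\min\{N_i,N_j\}E_iE_j\Bigr)=O(K^2S_0S_1).
$$

By H\"older's inequality, the next two terms contribute $O(K^4S_0S_1)$ and $O(MK^2S_1)$. The last two are supported in $t\ge\delta/4$, where $S_1\le C_\delta$, and they are bounded by $C_\delta K^4S_1$. Altogether
$$
\|f[\tilde u](t)-f[u](t)\|_{-1}\le C_\delta(K^4+MK^2)(1+S_0)S_1 .
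$$
By \eqref{Sk} we have $t^{11/12}(1+S_0)S_1\lesssim N^{-5/6}$, and the lemma follows from \eqref{rules}.
\end{proof}

\subsection{Construction of the initial data}
Let $\chi\in C_c^\infty(]-2,2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The construction has two free parameters, an integer $n\ge n_0$ and a length $R\ge2^nR_0$. The thresholds $n_0\geq1$ and $R_0\ge1$ will depend only on $\eta$. We set
$$
R_j=2^{-j}R,\qquad\Xi(x_3)=\frac1n\sum_{j=1}^n\chi\Bigl(\frac{x_3}{R_j}\Bigr).
$$
Then $0\le\Xi\le1$, $\Xi=1$ on $[-R_0,R_0]$, and $|\Xi'|+|\Xi''|\lesssim1/R_0$.

\subsubsection{The first layer}
The fields $\PP\dive(e_3\otimes b+b\otimes e_3)$, with $b\in C_c^\infty$ and $b^1=0$, form a dense subspace of the divergence free fields of $H^1$. Indeed, a divergence free $\psi\in H^{-1}$ which annihilates them satisfies $\partial_3\psi^3=0$ and $\partial_3\psi^2+\partial_2\psi^3=0$. Hence $\psi^3=\psi^2=0$, then $\partial_1\psi^1=0$, and $\psi=0$. So we can fix such a $b$ with
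$$
\|a_0\|_{L^3}\le\eta,\qquad a_0=\bar v(0)+\tfrac14\PP\dive(e_3\otimes b+b\otimes e_3).
$$
Choose $\varphi_1,\varphi_2\in C_c^\infty(\R)$ such that $\varphi_1(x_1)\varphi_2'(x_2)=1$ on the support of $b$. We require $R_0$ to be so large that $\Xi=1$ there. We apply Lemma~\ref{lemlayer} to $\bar v$ with a single frequency $\lambda$ and the field
$$
\theta=K\varphi_1(x_1)\varphi_2'(x_2)\Xi(x_3)e_3+K^{-1}b,\qquad K=\lambda^{\frac15}.
$$
This gives a path $u^{(1)}$ with $\|f[u^{(1)}]-\bar f\|_\cF\le C_\eta\lambda^{-1/30}$. The cross terms in $\theta\otimes\theta$ are $e_3\otimes b+b\otimes e_3$. Setting $g(x_1)=K\bigl(\varphi_1(x_1)\sin(\lambda x_1)\bigr)'$, we find
\begin{gather*}
u^{(1)}(0)=\PP(g\,\varphi_2'\,\Xi\,e_3)+a_1,\\
a_1=a_0+K^{-1}W(b,\lambda)+\tfrac14K^{-2}\PP\dive(b\otimes b)+\PP r_1,\\
r_1=-K\varphi_1\varphi_2'\,\Xi'\sin(\lambda x_1)\,e_1+\tfrac12K^2(\varphi_1\varphi_2')^2\,\Xi\,\Xi'\,e_3 .
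\end{gather*}
We have $|r_1|_0\le C_\eta K^2/R_0$. Moreover $\|e^{t\D}W(b,\lambda)\|_\cM\le C_\eta\min\{\lambda,t^{-1/2}\}$, so that
$$
K^{-1}\|W(b,\lambda)\|_\cB\le C_\eta\lambda^{-\frac15+\frac16}=C_\eta\lambda^{-\frac1{30}}.
$$
We fix $\lambda$ large, and then require $R_0$ to be large, so that
\begin{equation}\label{step1}
\|f[u^{(1)}]\|_\cF+\|a_1\|_\cB\le C\eta
\end{equation}
with $C$ absolute. Note that $u^{(1)}$ is bounded in $\cM^{24}$ on $[0,\delta/2]$, uniformly in $n$ and $R$.

\subsubsection{The second layer}
Write $-g$ as the product of $-g$ with a cutoff equal to $1$ on its support, and approximate both factors in the Schwartz class. This provides real Schwartz functions $\phi_1$ and $\psi_1$ on $\R$, with compactly supported Fourier transforms, such that
$$
\bigl|(g+\phi_1\psi_1)(x_1)\,\varphi_2'(x_2)\bigr|_0\le\eta .
$$
Let $\psi_2\in C_c^\infty(\R)$ be equal to $1$ near the support of $\varphi_2$. For $\beta\in\,]0,1]$ and $R'\ge nR$, define
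\begin{equation}\label{theta}
\begin{gathered}
\theta_j=\beta\,\phi_1(x_1)\varphi_2(x_2)\chi\Bigl(\frac{x_3}{R'}\Bigr)e_3+\frac4{\beta n}\psi_1(x_1)\psi_2(x_2)\chi\Bigl(\frac{x_3}{R_j}\Bigr)e_2,\\
u_0=\sum_{j=1}^nW(\theta_j,N_j).
\end{gathered}
\end{equation}
We take $N$ so large that the spectra of $\phi_1$ and $\psi_1$ lie in $[-N/2,N/2]$. Then for $\phi\in\{\phi_1,\psi_1\}$ and $k\le2$,
\begin{equation}\label{oneD}
\bigl\|\partial_1^ke^{t\partial_1^2}\bigl(\phi\sin(N_jx_1)\bigr)\bigr\|_{L^2\cap L^\infty(\R)}\le C_\eta N_j^ke^{-N_j^2t/4},
\end{equation}
with a constant independent of $N$. The heat flow acts separately on each factor in \eqref{theta}. Hence $\|\uL\|_{L^\infty}\le C_\eta(\beta+(\beta n)^{-1})S_1$. By \eqref{Sk}, we can fix $\beta$ and then $n_0\ge1/\beta$, independently of $N$, so that
\begin{equation}\label{small}
\|u_0\|_{\Bi{-1}}\le\eta .
\end{equation}

The off-diagonal part of $\frac14\sum_j\theta_j\otimes\theta_j$ is $\phi_1\psi_1\varphi_2\,\Xi\,(e_2\otimes e_3+e_3\otimes e_2)$. Therefore the field $r_2=g\,\varphi_2'\,\Xi\,e_3+\frac14\sum_j\dive(\theta_j\otimes\theta_j)$ satisfies
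$$
|r_2|_0\le\eta+C_\eta\Bigl(\frac1{R_0}+\frac n{R'}+\frac1{\beta^2n}\Bigr).
$$
Here the last two terms come from the entries $(3,3)$ and $(2,2)$. As $n/R'\le1/R_0$, we can increase $n_0$ and $R_0$ one last time so that $|r_2|_0\le2\eta$.

The norms $|\theta_j|_2$ are bounded uniformly in $j$, $n$, $R$ and $R'$. So we can fix $N$, depending only on $\eta$, such that Lemma~\ref{lemlayer} applied to $u^{(1)}$ gives a path $u^{(2)}$ with
$$
\|f[u^{(2)}]-f[u^{(1)}]\|_\cF\le\eta,\qquad u^{(2)}(0)=u_0+a_1+\PP r_2 .
$$
We remove $a_1+\PP r_2$ by Lemma~\ref{lemsmall}. In view of \eqref{rules} and \eqref{step1}, this produces a regular force $f$ such that
\begin{equation}\label{sing}
\|f\|_\cF\le C\eta\quad\text{and}\quad T^\star(u_0,f)=\delta<1,
\end{equation}
with $C$ absolute.

\subsection{End of the proof of Theorem~\ref{optimal}}
From now on, constants may depend on $\eta$ but not on $n$, $R$, $R'$ or $\g$. In particular $R_j$ is comparable to $R/N_j$. We have $\uL=U+V$, with
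\begin{align*}
U&=\beta\sum_j(-\partial_3,0,\partial_1)\,e^{t\D}\Bigl(\phi_1(x_1)\sin(N_jx_1)\,\varphi_2(x_2)\,\chi\Bigl(\frac{x_3}{R'}\Bigr)\Bigr),\\
V&=\frac4{\beta n}\sum_j(-\partial_2,\partial_1,0)\,e^{t\D}\Bigl(\psi_1(x_1)\sin(N_jx_1)\,\psi_2(x_2)\,\chi\Bigl(\frac{x_3}{R_j}\Bigr)\Bigr).
\end{align*}
By \eqref{oneD},
$$
\|\partial_3\uL\|_{L^\infty}\lesssim\frac{S_1}{R'}+\frac{S_2}{nR}\lesssim\frac{S_2}{nR}\,.
$$
So \eqref{Sk} gives
\begin{equation}\label{d3}
\|\partial_3u_0\|_{\Bi{-2+2\g}}\lesssim\frac{4^{\g n}}{nR}\,.
\end{equation}

To estimate $\QL$, we write $\uL\cdot\nabla\uL=\uL\cdot\nabla V+V^2\partial_2U+V^1\partial_1U+U\cdot\nabla U$. By \eqref{oneD} and \eqref{Sk},
\begin{gather*}
\|\uL^1\|_{L^\infty}\lesssim\frac{S_0}n\lesssim1,\qquad\|\uL\|_{L^\infty}+\|\partial_2U\|_{L^\infty}\lesssim S_1,\\
\|\partial_1V\|_{L^2}\lesssim\frac{R^{\frac12}}nS_{\frac32},\qquad\|V\|_{L^2}+\|\partial_2V\|_{L^2}+\|\partial_3V\|_{L^2}\lesssim\frac{R^{\frac12}}nS_{\frac12}.
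\end{gather*}
It follows that
$$
\|\uL\cdot\nabla V+V^2\partial_2U\|_{L^2}\lesssim\frac{R^{\frac12}}n\bigl(S_{\frac32}+S_1S_{\frac12}\bigr)\lesssim\frac{R^{\frac12}}n\min\{t^{-\frac34},N_n^{\frac32}\}\,e^{-t/8}.
$$
In $V^1\partial_1U$, the factor depending on $x_2$ is $(e^{t\partial_2^2}\psi_2')(e^{t\partial_2^2}\varphi_2)$. It vanishes at $t=0$, and its time derivative is bounded in $L^2(\R)$, so its $L^2$ norm is $O(t)$. Hence
$$
\|V^1\partial_1U\|_{L^2}\lesssim\frac tn\,S_2\sum_jR_j^{\frac12}\lesssim\frac{R^{\frac12}}ne^{-t/8}.
$$
Finally, each term of $U\cdot\nabla U=U^1\partial_1U+U^3\partial_3U$ contains a derivative of $\chi(x_3/R')$. Thus $\|U\cdot\nabla U\|_{L^2}\le C_n(R')^{-1/2}e^{-t/8}$. We choose $R'$ so large that this is at most $n^{-1}R^{1/2}e^{-t/8}$. Integrating in time, we obtain
\begin{equation}\label{Qbound}
\QL\lesssim\frac R{n^2}(1+\log N_n),\qquad\text{hence}\qquad\QL\le C_*\frac Rn\,.
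\end{equation}

Given $\g$ and $Q$, let us take
$$
n=\max\Bigl\{n_0,\ \bigl\lfloor\min\{1/\g,\log Q\}\bigr\rfloor\Bigr\},\qquad R=\frac{nQ}{C_*}\,.
$$
Since $2^n\le\max\{2^{n_0},Q^{\log2}\}$, the constraint $R\ge2^nR_0$ holds for $Q$ large, uniformly in $\g$. By \eqref{Qbound} we have $\QL\le Q$. Moreover $\g n\le n_0$ and $\ell_\g(Q)\lesssim n$, so \eqref{d3} gives
$$
\ell_\g(Q)^2\,Q\,\|\partial_3u_0\|_{\Bi{-2+2\g}}\lesssim1 .
$$
Together with \eqref{small} and \eqref{sing}, this proves the theorem once $\eta$ is divided by an absolute constant.\qed

\section{Oscillating data: proof of Theorem~\ref{example}}\label{proofexample}

Let $g\in C_c^\infty(\R^3)$. The Fourier transform of $g_\e$ is bounded in $L^1$ uniformly in $\e$, and it is $O(\e^3)$ on the set $\{|\xi_1|\le1/(2\e)\}$. Thus $\|e^{t\D}g_\e\|_{L^\infty}\lesssim\min\{1,\ e^{-t/(4\e^2)}+\e^3t^{-3/2}\}$, and
$$
\|e^{t\D}g_\e\|_{L^\infty}\lesssim\Bigl(1+\frac t{\e^2}\Bigr)^{-\frac32},\qquad\|e^{t\D}g_\e\|_{L^2}\le\|g_\e\|_{L^2}\lesssim\e^{\frac\alpha2}.
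$$
Since $\partial_3(g_\e)=(\partial_3g)_\e$, the data \eqref{data} satisfy
$$
\LL\le\|u_{0,\e}\|_{\dot B^{-1}_{\infty,1}}\lesssim A,\qquad\|\partial_3u_{0,\e}\|_{\Bi{-2}}\lesssim A\e .
$$
We have $\uL^1=0$ and $\e^\alpha\partial_2(g_\e)=(\partial_2g)_\e$. So, as observed in \cite{CG19}, each component of $\uL\cdot\nabla\uL$ is a finite sum of terms $(A/\e)^2e^{t\D}g_\e\,e^{t\D}h_\e$ with bounded coefficients. Therefore
$$
\QL\lesssim A^4\e^{\alpha-4}\int_0^\infty t^{\frac12}\Bigl(1+\frac t{\e^2}\Bigr)^{-3}dt\lesssim A^4\e^{\alpha-1}.
$$
For $1\le A\le\kappa_0|\log\e|$ with $\kappa_0\le1$, we get
$$
\QL\log^2(e+\QL)\,\|\partial_3u_{0,\e}\|_{\Bi{-2}}\,e^{C\LL}\lesssim|\log\e|^7\e^{\alpha-C'\kappa_0},
$$
where $C'$ depends only on $\alpha$ and $\phi$. If $\kappa_0<\alpha/C'$, the right-hand side tends to $0$ with $\e$, and Theorem~\ref{main} applies with $\g=0$.\qed

\appendix
\section{A Morrey toolbox}

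For $1\le q<\infty$ we set
$$
\|a\|_{\cM^q}=\sup_{x\in\R^3,\ r>0}\Bigl(\frac1r\int_{B(x,r)}|a|^q\Bigr)^{\frac1q},
$$
and $\cM^\infty=L^\infty$. These norms are translation invariant, scale like the norms of $L^q(\R^2)$, and satisfy H\"older's inequality. Clearly
\begin{equation}\label{embed}
\|a\|_{\cM^q}\lesssim\|a\|_{L^{3q/2}(\R^3)}\qquad\text{and}\qquad\|a\|_{\cM^q}\lesssim\bigl\|\sup_{x_3}|a(\cdot,x_3)|\bigr\|_{L^q(\R^2)} .
\end{equation}
Calder\'on--Zygmund operators, and so $\PP$, are bounded on $\cM^q$ for $1<q<\infty$; see \cite{CF}. For $1\le q\le q'\le\infty$ we have
\begin{equation}\label{heat}
\|e^{t\D}a\|_{\cM^{q'}}\lesssim t^{\frac1{q'}-\frac1q}\|a\|_{\cM^q},\qquad\|e^{t\D}\PP\dive G\|_{\cM^{q'}}\lesssim t^{-\frac12+\frac1{q'}-\frac1q}\|G\|_{\cM^q}.
\end{equation}
Indeed, the kernels of $e^{t\D}$ and $t^{1/2}e^{t\D}\PP\dive$ are bounded by $Ct^{-3/2}(1+|x|/\sqrt t)^{-4}$. The case $q'=q$ then follows from Minkowski's inequality. The case $q'=\infty$ follows by summing over dyadic annuli, because the mean of $|a|$ on a ball of radius $r$ is $O(r^{-2/q}\|a\|_{\cM^q})$. The general case is obtained from $\|b\|_{\cM^{q'}}\le\|b\|_{\cM^q}^{q/q'}\|b\|_{L^\infty}^{1-q/q'}$.

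\end{document}
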